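\documentclass[12pt]{amsart}
\usepackage{mathrsfs,amssymb}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\sort}{{\rm sort}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Iso}{{\rm Iso}}
\newcommand{\OD}{{\rm OD}}
\newcommand{\TC}{{\rm TC}}
\newcommand{\Lift}{{\rm Lift}}
\newcommand{\trcl}{{\rm trcl}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\rest}{{\restriction}}
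\newcommand{\gA}{{\mathfrak A}}
\newcommand{\gB}{{\mathfrak B}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}

\begin{document}

\title{Naturality and definability: trees and Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the set-theoretic definability of algebraic constructions can depart from their naturality. First, we show that all natural constructions are definable if and only if a choice principle for trees holds, if and only if isomorphism types have definable representatives. Second, we prove that this principle is strictly weaker than global choice: there is a model of ZFC in which every construction is definable, although no definable class function chooses from all pairs. Finally, we classify the intermediate possibilities. For every group $\Gamma$ and cardinal $\chi$ there is a model in which a uni-construction problem in $\cH(\chi)$ is $\chi$-solvable exactly when its embedding problems are solvable over all subgroups of $\Gamma$. For finite problems and large regular $\chi$, ZFC proves that nothing else can occur.
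\end{abstract}

\maketitle

\section{Introduction}

Our aim is to find out which algebraic constructions can be definable in a model of set theory. The subject was developed by Hodges and Shelah \cite{HS1,HS2} and by Asgharzadeh, Golshani and Shelah \cite{AGS}; see also Friedman \cite{Fr}.

A \emph{construction} extends a structure $\gA$ to a structure $\gB$ that is determined up to isomorphism, in such a way that each isomorphism $f$ has an extension $\tilde f$:
$$\xymatrix{
\gA\ar[d]_{f}\ar[r]^{\subseteq}&\gB\ar@{-->}[d]^{\tilde f}\\
\gA'\ar[r]^{\subseteq}&\gB'}$$
Algebraic closures, divisible hulls and universal covers are examples. The construction is \emph{natural} if the restriction maps $\varphi_\gB:\Aut(\gB)\twoheadrightarrow\Aut(\gA)$ split. It is \emph{solvable}, or uniformisable, if a formula of set theory singles out one $\gB$ for each $\gA$. It is \emph{$\chi$-solvable} if the parameters of the formula can be taken in $\cH(\chi)$. Precise definitions are in \S 2.

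\begin{question}\label{q1}
(See \cite{HS1} and \cite[Question 1.1]{AGS}.) Under what conditions are natural constructions definable?
\end{question}

By \cite[Theorem 3]{HS1}, a natural construction with only a set of isomorphism types is solvable from suitable parameters. Problems (A) and (B) of that paper ask whether one can allow a proper class of types, and whether one can do without new parameters. Both answers are positive if $V=\OD$. They cannot both be positive in every model, by the rigidification argument and the forcing theorem of \cite{HS2}. A positive answer in ZFC is nevertheless stated in \cite[Theorem 5.1]{AGS}; we discuss this in Remark \ref{gap}.

In \S 3, we identify the principle that is needed. A \emph{tree over} a set $X$ is a directed tree whose vertices are labelled by elements of $X$. \emph{Tree choice} from $p$, written $\TC(p)$, says that every nonempty set in $\OD(p)$ has a tree over it in $\OD(p)$.

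\begin{theorem}\label{A}
For every set $p$ the following are equivalent:
\begin{enumerate}
\item[(a)] every natural construction definable from $p$ is solvable from $p$;
\item[(b)] every construction definable from $p$ is solvable from $p$;
\item[(c)] some class function definable from $p$ selects one model from each isomorphism class;
\item[(d)] the construction of universal covers of connected graphs is solvable from $p$;
\item[(e)] $\TC(p)$.
\end{enumerate}
\end{theorem}

The equivalence of (a) and (b) is the argument of \cite[Theorem 4.3]{HS2}. The evident way to obtain these statements is to assume global choice, and one might expect them to be equivalent to it. In \S 4, we show that they do not even imply global choice for pairs.

\begin{theorem}\label{B}
There is a cofinality preserving extension $N$ of $L$, contained in a class generic extension, which satisfies $\rm ZFC+GCH$ and the following.
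\begin{enumerate}
\item[(a)] The statements of Theorem \ref{A} hold for every $p$, including $p=\emptyset$.
\item[(b)] A two-sorted model $\gB$ is solvable if and only if every automorphism of its first sort extends to $\gB$.
\item[(c)] No class function definable with parameters chooses an element from every pair.
\end{enumerate}
\end{theorem}

In this model as many constructions as possible are definable. The models of \cite{HS2} and \cite[Theorems 1.2 and 4.4]{AGS} aim at the other extreme, where definability implies naturality or a weak form of it. This leaves the general question.

\begin{question}\label{q2}
Which classes of constructions can be the class of definable ones? When does the definability of one construction imply that of another?
\end{question}

The answer comes from Galois theory. For a group $\Gamma$, let $\Lift(\Gamma)$ be the class of surjective homomorphisms $\varphi:H\twoheadrightarrow G$ such that, for every subgroup $U\le\Gamma$, every homomorphism $\theta:U\to G$ lifts:
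$$\xymatrix{
&H\ar@{->>}[d]^{\varphi}\\
U\ar[r]_{\theta}\ar@{-->}[ur]^{\tilde\theta}&G}$$
A \emph{uni-construction problem} is a construction with one isomorphism type. In \S 5, we show that any group can serve as the Galois group of a universe of sets.

\begin{theorem}\label{C}
In $L$, let $\Gamma$ be a group and $\chi$ an infinite cardinal. There is a cofinality preserving set generic extension of $L$ with the same $\cH(\chi)$ in which, for every uni-construction problem $\gB\in\cH(\chi)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\gB$ is $\chi$-solvable;
\item[(b)] $\gB$ is solvable from $\emptyset$;
\item[(c)] $\varphi_\gB\in\Lift(\Gamma)$.
\end{enumerate}
\end{theorem}

In \S 6, we prove in ZFC that for finite problems there are no other possibilities.

\begin{theorem}\label{D}
Let $\chi>\beth_{\omega_1+1}$ be regular. There is a countable group $\Gamma$ such that a finite uni-construction problem $\gB$ is $\chi$-solvable if and only if $\varphi_\gB\in\Lift(\Gamma)$. The same holds with ``solvable'' in place of ``$\chi$-solvable''.
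\end{theorem}

Theorems \ref{C} and \ref{D} settle Question \ref{q2} for the $\chi$-solvability of finite problems, for all such $\chi$. They play the role that the theorem of Mostowski and Gauntt plays for finite choice axioms (see \cite[Chapter 7]{JechAC}).

Several earlier ideas are used. Blass \cite{Bl} measured failures of choice by torsors. Small definable sets without definable elements were constructed by Groszek and Laver \cite{GL} and by Kanovei and Lyubetsky \cite{KL}. Our coding combines almost disjoint forcing \cite{JS,Ha} with coding along a sequence of cardinals \cite{Mc}, arranged so that a prescribed symmetry survives. The main new device is a generic ultrametric space covered by trees, on which every definable equivalence class is either bounded or controlled by $\Gamma$ (Lemma \ref{key}). That property was suggested by J\'onsson groups \cite{Sh}.

We follow \cite{Ho} for model theory, \cite{Jech} for forcing and \cite{Se} for trees and free products.

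\section{Constructions and their solutions}

In this section we fix the terminology, translate solvability into a statement about torsors, and record the forcing facts that we need.

For a two-sorted model $\gB$, the model $\sort_1(\gB)$ is its first universe with the relations and functions that involve only that sort. The two universes need not be disjoint, and a map of models is a pair of maps. The restriction homomorphism is $\varphi_\gB:\Aut(\gB)\to\Aut(\sort_1(\gB))$. The class $\OD(p)$ of sets definable from $p$ and ordinals has a canonical well-ordering, uniformly definable from $p$.

\begin{definition}
Let $\cK$ be a definable class of two-sorted models, closed under isomorphism, and let $\cK_1=\{\sort_1(\gB):\gB\in\cK\}$.
\begin{enumerate}
\item[(a)] $\cK$ is a \emph{construction} if, for $\gB,\gB'\in\cK$, every isomorphism $\sort_1(\gB)\to\sort_1(\gB')$ extends to an isomorphism $\gB\to\gB'$. It is \emph{natural} if in addition $\varphi_\gB$ splits for all $\gB\in\cK$.
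\item[(b)] $\cK$ is \emph{solvable from $p$} if each $\gA\in\cK_1$ is the first sort of some $\gB\in\cK\cap\OD(\gA,p)$. It is \emph{solvable} if this holds for some $p$, and \emph{$\chi$-solvable} if it holds for some $p\in\cH(\chi)$.
\item[(c)] These terms apply to a model $\gB$ through its isomorphism class. We call $\gB$ a \emph{uni-construction problem} if $\varphi_\gB$ is onto.
\end{enumerate}
\end{definition}

Suppose $\cK$ is definable from $p$. By taking least elements, $\cK$ is solvable from $p$ exactly when there is a class function $F:\cK_1\to\cK$, definable from $p$ alone, with $\sort_1(F(\gA))=\gA$. We call $F$ a \emph{solution}. Thus our notion is the uniformisability of \cite{HS2}. The problems in (c) are called weak uni-construction problems in \cite{AGS}. A \emph{finite} problem is one that is hereditarily finite.

\begin{notation}
A \emph{$G$-torsor} is a nonempty set $P$ with a free transitive right action of $G$. If $G$ acts on $S$ from the left, $P\times_GS$ is the set of classes $[u,s]$ of $P\times S$ under the identifications $[ug,s]=[u,gs]$. A \emph{lift} of $P$ along $\varphi:H\twoheadrightarrow G$ is an $H$-torsor $Q$ with a map $v\mapsto\bar v$ from $Q$ to $P$ such that $\overline{vh}=\bar v\varphi(h)$.

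If $G$ acts on a model $\gA$ by automorphisms, the bijections
$$e_u:\gA\to P\times_G\gA,\qquad e_u(a)=[u,a],$$
satisfy $e_{ug}=e_u\circ g$. They all induce the same structure on $P\times_G\gA$, which is therefore a copy of $\gA$.
\end{notation}

\begin{lemma}\label{torsor}
Let $\gB\in\OD(p)$ be a uni-construction problem, with $\varphi_\gB:H\twoheadrightarrow G$. Then $\gB$ is solvable from $p$ if and only if every $G$-torsor $P$ has a lift in $\OD(P,p)$.
\end{lemma}

\begin{proof}
Let $\gA=\sort_1(\gB)$. Given $P$, put $\gA'=P\times_G\gA$. The map $u\mapsto e_u$ identifies $P$ with $\Iso(\gA,\gA')$. If $\gB'\cong\gB$ has first sort $\gA'$, then $\Iso(\gB,\gB')$ is a lift of $P$.

Conversely, let $\gA'\cong\gA$ and let $Q$ be a lift of $\Iso(\gA,\gA')$. Then $Q\times_H\gB$ is a copy of $\gB$, and $[v,a]\mapsto\bar v(a)$ identifies its first sort with $\gA'$.
\end{proof}

We force over a countable transitive model of ${\rm ZFC}+V=L$, which we call $L$. As usual, the arguments also give consistency relative to ZFC. A forcing is \emph{$\mu$-closed} if decreasing sequences of length less than $\mu$ have lower bounds. Let $E$ be the class of cardinals $\lambda^{++}$, where $\lambda$ is a limit cardinal. Easton's analysis (see \cite[Chapter 15]{Jech}) gives the following.

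\begin{fact}\label{easton}
In $L$, let $\bbP$ be the Easton support product of a definable family $\langle\bbQ_\mu:\mu\in E\rangle$, where $\bbQ_\mu$ is $\mu$-closed, $\mu^+$-c.c.\ and of size at most $\mu^+$. Let $\bG$ be $\bbP$-generic.
\begin{enumerate}
\item[(a)] $L[\bG]$ satisfies $\rm ZFC+GCH$ and has the cofinalities of $L$. The axiom schemes and the forcing theorem hold with $\bG$ as a predicate.
\item[(b)] For $\mu\in E$ we have $|\bbP_{<\mu}|<\mu$, and every subset of $\mu$ in $L[\bG]$ lies in $L[\bG_\mu][\bG_{<\mu}]$.
\end{enumerate}
\end{fact}

A subset of $\mu$ is \emph{fresh} if it is not in $L$ but its proper initial segments are. A subset added by the Cohen forcing $(2^{<\mu})^L$ is fresh.

\begin{lemma}\label{fresh}
Let $\mu$ be regular in a model $M$, and let $y\subseteq\mu$ lie in an extension of $M$ by a forcing of size less than $\mu$. If all proper initial segments of $y$ are in $M$, then $y\in M$. In particular, if $\bbQ_\mu$ is trivial in Fact \ref{easton}, then $L[\bG]$ has no fresh subset of $\mu$.
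\end{lemma}

\begin{proof}
A single condition in the generic filter decides cofinally many initial segments of $y$, and so decides $y$.
\end{proof}

\section{From naturality to definability}

In this section we prove Theorem \ref{A}. We then show that its statements can fail, and that their functorial version is equivalent to global choice.

A \emph{directed tree} is a nonempty connected acyclic graph in which each edge has been given one direction. Note that $\TC(p)$ implies $\TC((p,q))$ for every $q$. Indeed, given a nonempty $X\subseteq V_\alpha$, take a tree in $\OD(p)$ over the set of well-orderings of $V_\alpha$, and replace each label by the least element of $X$ in that well-ordering.

\begin{lemma}\label{glue}
(Gluing.) Assume $\TC(p)$. Let $\mathcal C$ be a nonempty class of pairwise isomorphic models, definable from $p$. Then some model in $\OD(p)$ is isomorphic to the members of $\mathcal C$. If these have a common first sort $\gA$ and are isomorphic over $\gA$, the model can be taken to have first sort $\gA$.
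\end{lemma}

\begin{proof}
Let $\alpha$ be a limit ordinal such that $V_\alpha$ meets $\mathcal C$. Let $T\in\OD(p)$ be a tree whose vertices $v$ are labelled by well-orderings $<_v$ of $V_\alpha$. Let $\gB_v$ be the $<_v$-least member of $\mathcal C\cap V_\alpha$. For an edge from $v$ to $w$, let $f_{v,w}$ be the $<_v$-least isomorphism $\gB_v\to\gB_w$. In the second case we only consider isomorphisms over $\gA$.

Consider the families $\langle b_v:v\in T\rangle$ with $b_v\in\gB_v$ and $f_{v,w}(b_v)=b_w$ for every edge. As $T$ is a tree, evaluation at any $v$ is a bijection from the set of these families onto $\gB_v$, and all these bijections induce the same structure. This is the required model. In the second case the families of the first sort are constant, and we replace them by their values.
\end{proof}

\begin{notation}\label{BX}
Let $X\neq\emptyset$. Take a universal cover of the complete bipartite graph with sides $X\times\{0\}$ and $X\times\{1\}$. Direct its edges from side $0$ to side $1$, and label the vertices above $(x,0)$ and $(x,1)$ by $x$. This is a tree over $X$, unique up to isomorphism.

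Let $\gB_X$ have first sort $(\trcl(\{X\}),\in)$ and second sort this tree, with the labelling as a function between the sorts. Let $\cK^*$ be the class of all copies of the models $\gB_X$. The first sorts are rigid and determine $X$, so $\cK^*$ is a natural construction, definable without parameters. From any copy of $\gB_X$ we can define a tree over $X$ by taking the Mostowski collapse of the first sort.
\end{notation}

\begin{proof}[Proof of Theorem \ref{A}]
(e)$\Rightarrow$(b): Given $\gA\in\cK_1$, apply Lemma \ref{glue}, with parameter $(p,\gA)$, to the members of $\cK$ with first sort $\gA$.

(e)$\Rightarrow$(c): Given an isomorphism class, let $s$ be the set of its members of least rank. By Lemma \ref{glue} the class meets $\OD(p,s)$. Select its least member there.

Clearly (b) implies (a) and (d). Finally, let $X\in\OD(p)$ be nonempty. By Notation \ref{BX}, we obtain a tree over $X$ in $\OD(p)$ from (d), from (a) applied to $\cK^*$, and from (c) applied to the isomorphism class of $\gB_X$.
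\end{proof}

\begin{proposition}\label{cohen}
If $c$ is a Cohen real over $L$, then $\TC(\emptyset)$ fails in $L[c]$. In fact some natural construction with one isomorphism type is definable without parameters and is not solvable from $\emptyset$.
\end{proposition}

\begin{proof}
Work in $L[c]$ and let $X=\{x\in2^\omega:V=L[x]\}$. We show that no tree $T$ over $X$ is in $\OD$; the copies of $\gB_X$ then form the required construction.

Suppose $T\in\OD$. For $x\in X$, let $v(x)$ be the $<_{L[x]}$-least vertex. Let $T(x)$ be the subtree spanned by the vertices $v(x')$, where $x'$ is a finite modification of $x$. It is countable. Let $\alpha(x)<\omega_1$ be least such that $x\in L_{\alpha(x)}[y]$ for all labels $y$ occurring in $T(x)$.

For $s\in 2^\omega\cap L$, the real $c+s$ is Cohen generic and gives the same extension. So the ordinals $\alpha(c+s)$ are values of one name for a countable ordinal, and by the c.c.c.\ they have a bound $\alpha<\omega_1$. Choose $s$ such that $c+s\notin L_\alpha[y]$ for all labels $y$ in $T(c)$. Then $T(c)$ and $T(c+s)$ are disjoint, so there is a unique vertex of $T(c)$ nearest to $T(c+s)$. Its label is definable from ordinals and the set of finite modifications of $c$. By the homogeneity of Cohen forcing under finite modifications, the label is in $L$. But $X\cap L=\emptyset$.
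\end{proof}

\begin{remark}\label{gap}
Consequently \cite[Theorem 5.1]{AGS} is not provable in ZFC. The proof of Claim 5.6 there applies one isomorphism $g_{s,t}$ to triples that come with different commutative families $\bar g_\ell$. The averaging argument needs a single definable commutative family, and this is what the tree supplies in Lemma \ref{glue}.
\end{remark}

Call a solution $F$ \emph{functorial} if it comes with a definable assignment $f\mapsto F(f)$ which extends each isomorphism $f:\gA\to\gA'$ to an isomorphism $F(\gA)\to F(\gA')$ and preserves composition.

\begin{proposition}
Every natural construction definable from $p$ has a functorial solution definable from $p$ if and only if $V=\OD(p)$.
\end{proposition}

\begin{proof}
Suppose $V=\OD(p)$. In each isomorphism class take the least $\gB$ and the least splitting of $\varphi_\gB$. Let $\gA=\sort_1(\gB)$, and let $G=\Aut(\gA)$ act on $\gB$ through the splitting. Put $F(\gA')=\Iso(\gA,\gA')\times_G\gB$, with its first sort identified with $\gA'$.

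For the converse, let $X\ne\emptyset$. As first sort take $(\trcl(\{X\}),\in)$ together with two further points, marked by one predicate. As second sort take the undirected tree in which each vertex meets exactly one edge of each colour $x\in X$, with the map to the two points given by its bipartition. The copies of these models form a natural construction, since the reflection in an edge extends the exchange of the two points. A functorial solution extends this exchange to an involution of the tree with no fixed vertex. Such an involution inverts exactly one edge, whose colour is an element of $X$. So there is a global choice function definable from $p$.
\end{proof}

\section{A model in which every construction is definable}

This section is devoted to Theorem \ref{B}. At class many cardinals $\kappa$ we add a generic Cayley tree of a free group, and label its vertices by translates of everything added below $\kappa$. The labelled trees are made definable by passing to an inner model of the extension. The groups form an inverse system, and its threads supply the symmetries.

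\begin{notation}
Work in $L$. We go up along $E$, put the first unused cardinal $\kappa$ into a class $K$, use the next $\kappa$ members of $E$ as distinct cardinals $\mu(\kappa,t)$ for $t\in2^{<\kappa}$, and repeat. By recursion on $\kappa\in K$ we define the following.
\begin{enumerate}
\item[(a)] $\Pi_\kappa$ is the group of sequences $\pi=\langle\pi_\nu:\nu\in K\cap\kappa\rangle$ such that $\pi_\nu\in F_\nu$ and $\rho_\nu(\pi_\nu)=\pi\rest\nu$ for all $\nu$.
\item[(b)] $\Phi_\kappa$ is the free group on $\kappa$, and $F_\kappa$ is the free group on the set $\Pi_\kappa\times\Phi_\kappa\times\kappa$. The first two projections induce homomorphisms $\rho_\kappa:F_\kappa\to\Pi_\kappa$ and $\sigma_\kappa:F_\kappa\to\Phi_\kappa$.
\item[(c)] $J_\kappa$ consists of $0$ and the tokens of all levels below $\kappa$. The \emph{tokens of level $\kappa$} are the tuples $(\kappa,\varepsilon,g,i,\xi)$ with $\varepsilon<2$, $g\in F_\kappa$, $i\in J_\kappa$, $\xi<\kappa$, and the tuples $(\kappa,2,t,\xi)$ with $t\in2^{<\kappa}$, $\xi<\mu(\kappa,t)$.
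\item[(d)] $\Pi_\kappa$ acts on $J_\kappa$ by $\pi(\nu,\varepsilon,g,i,\xi)=(\nu,\varepsilon,\pi_\nu g,i,\xi)$, and fixes the other elements.
\end{enumerate}
If $\kappa=\lambda^{++}$, then $|\Pi_\kappa|,|J_\kappa|\le\lambda^+$. Hence $|F_\kappa|=\kappa$, and the map $(\rho_\kappa,\sigma_\kappa)$ takes each value in $\Pi_\kappa\times\Phi_\kappa$ exactly $\kappa$ times.

We identify $\Omega_\kappa=F_\kappa\times J_\kappa\times\kappa$ with $\kappa$ by the $<_L$-least bijection, so that functions on $\Omega_\kappa$ have initial segments. The group $F_\kappa$ acts from the right on partial functions $y:\Omega_\kappa\to2$ by
$$(y\cdot g)(g',i,\xi)=y(gg',i,\xi).$$
\end{notation}

\begin{definition}
For $\kappa\in K$, a condition in $\bbQ_\kappa$ is a tuple $q=(c_q,x_q,D_q,a_q)$ such that:
\begin{enumerate}
\item[(a)] $c_q$ is a function on a subset of $F_\kappa\times J_\kappa$ of size less than $\kappa$, and its values are nonempty closed bounded subsets of $\kappa$;
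\item[(b)] $x_q$ is a function from $\{(g,i,\xi):(g,i)\in\dom(c_q),\ \xi\le\max c_q(g,i)\}$ to $2$, and $x_q(g,i,\xi)=0$ when $\xi\in c_q(g,i)$;
\item[(c)] $D_q\subseteq2^{<\kappa}$ and $a_q\subseteq F_\kappa$ have size less than $\kappa$.
\end{enumerate}
We put $r\le q$ if each $c_q(g,i)$ is an initial segment of $c_r(g,i)$, the other three components of $r$ include those of $q$, and every $t\in D_r\setminus D_q$ contradicts $x_r\cdot g$ for every $g\in a_q$.
\end{definition}

The forcing $\bbQ_\kappa$ has size $\kappa$. It is $\kappa$-closed: take unions, add the missing suprema to the closed sets, and let $x$ be $0$ there. It adds a function $x_\kappa:\Omega_\kappa\to2$, a set $D_\kappa\subseteq2^{<\kappa}$, and clubs $C^\kappa_{g,i}$ disjoint from
$$S^\kappa_{g,i}=\{\xi:x_\kappa(g,i,\xi)=1\}.$$
By density, $F_\kappa$ acts freely on the orbit $O_\kappa=x_\kappa\cdot F_\kappa$.

Define $\bbQ_\kappa^{g,i}$ in the same way, except that $c_q(g,i)$ is absent and $x_q(g,i,\cdot)$ is an arbitrary member of $2^{<\kappa}$. Forgetting $c_q(g,i)$ is a projection from $\bbQ_\kappa$ to $\bbQ^{g,i}_\kappa$, because we can always append a $0$ to $x(g,i,\cdot)$ and add that position to $c(g,i)$.

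\begin{lemma}\label{mark}
\begin{enumerate}
\item[(a)] $\bbQ_\kappa$ forces that $y\in2^\kappa$ belongs to $O_\kappa$ if and only if fewer than $\kappa$ initial segments of $y$ are in $D_\kappa$.
\item[(b)] $\bbQ_\kappa^{g,i}$ forces that $S^\kappa_{g,i}$ is stationary.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): If $g\in a_q$, then $q$ forces that the initial segments of $x_\kappa\cdot g$ in $D_\kappa$ all lie in $D_q$. Conversely, suppose $q_0\Vdash\dot y\notin O_\kappa$ and $\beta<\kappa$. By closure, choose $q_{n+1}\le q_n$ forcing that some $t_n$ of length above $\beta$ is an initial segment of $\dot y$, where $t_n$ contradicts $x_{q_{n+1}}\cdot g$ for all $g\in a_{q_n}$. Form the lower bound described above and add $t=\bigcup_nt_n$ to its third component. This is still a lower bound, and it forces $t\subseteq\dot y$ and $t\in D_\kappa$.

(b): Given a name $\dot C$ for a club, choose $q_{n+1}\le q_n$ forcing $\gamma_n\in\dot C$, where $\gamma_n$ is strictly between the lengths of $x_{q_n}(g,i,\cdot)$ and $x_{q_{n+1}}(g,i,\cdot)$. Take a lower bound with $x(g,i,\sup_n\gamma_n)=1$.
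\end{proof}

For $\mu\in E\setminus K$, let $\bbQ_\mu$ add a Cohen subset $c_\mu$ of $\mu$. Let $\bbP$ be the Easton product of all the $\bbQ_\mu$, and let $\bG$ be $\bbP$-generic.

\begin{definition}\label{Z}
We define a class $Z$ of tokens by recursion on levels, writing $Z_\kappa=Z\cap J_\kappa$:
\begin{enumerate}
\item[(a)] $(\kappa,0,g,i,\xi)\in Z$ iff $\xi\in S^\kappa_{g,i}$;
\item[(b)] $(\kappa,1,g,i,\xi)\in Z$ iff $\rho_\kappa(g)i\in Z_\kappa$ and $\xi\in C^\kappa_{g,i}$;
\item[(c)] $(\kappa,2,t,\xi)\in Z$ iff $t\in D_\kappa$ and $\xi\in c_{\mu(\kappa,t)}$.
\end{enumerate}
Let $N=L[Z]$ and $N_\kappa=L[Z_\kappa]$.
\end{definition}

Thus $N$ is an inner model of $L[\bG]$ satisfying ZFC. It satisfies GCH and has the cofinalities of $L$. Moreover $N=\bigcup_{\kappa\in K}N_\kappa$ and $Z_\kappa\in N_\kappa\subseteq L[\bG_{<\kappa}]$.

\begin{lemma}\label{TCN}
In $N$, each $O_\kappa$ is ordinal definable, and $\TC(\emptyset)$ holds.
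\end{lemma}

\begin{proof}
If $t\in D_\kappa$, then $N$ contains the fresh set $c_{\mu(\kappa,t)}$. If $t\notin D_\kappa$, then $Z$ can be computed without the coordinate $\mu(\kappa,t)$ of $\bG$. In that case $N$ has no fresh subset of $\mu(\kappa,t)$, by Lemma \ref{fresh}. Hence $D_\kappa$ is definable in $N$ from $\kappa$.

Suppose $y\in2^\kappa\cap N$ has all its proper initial segments in $L$. Then $y\in L[\bG_\kappa]$ by Fact \ref{easton} and Lemma \ref{fresh}. The members of $O_\kappa$ are such functions, so Lemma \ref{mark}(a) defines $O_\kappa$ in $N$.

Next we claim that
$$N\models\text{``$S^\kappa_{g,i}$ is nonstationary''}\quad\Longleftrightarrow\quad\rho_\kappa(g)i\in Z_\kappa.$$
If the right side holds, then $C^\kappa_{g,i}\in N$. If it fails, then $Z$ can be computed from the projection $\bG'$ of $\bG$ to the product in which $\bbQ^{g,i}_\kappa$ replaces $\bbQ_\kappa$. The set $S^\kappa_{g,i}$ is stationary in $L[\bG'_\kappa]$ by Lemma \ref{mark}(b). Forcing of size less than $\kappa$ preserves this, so by Fact \ref{easton} the set is stationary in $L[\bG']\supseteq N$.

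In $N$, for $y\in O_\kappa$, let
$$\ell(y)=\{i\in J_\kappa:\{\xi:y(1,i,\xi)=1\}\text{ is nonstationary}\}.$$
The claim says that $\ell(x_\kappa\cdot g)=\rho_\kappa(g)^{-1}Z_\kappa$. Therefore $L[\ell(y)]=N_\kappa$ for all $y\in O_\kappa$. The edges from $y$ to $y\cdot s$, for $s$ in the free basis of $F_\kappa$, make $O_\kappa$ a directed tree. Given a nonempty $X\in N$, choose $\kappa$ with $X\in N_\kappa$ and label each $y\in O_\kappa$ by the $<_{L[\ell(y)]}$-least element of $X$. This tree over $X$ is in $\OD(X)$.
\end{proof}

The quotient $Y_\kappa=O_\kappa/\ker(\sigma_\kappa)$ is a $\Phi_\kappa$-torsor, ordinal definable in $N$. Its elements are the sets $u_h=\{x_\kappa\cdot g:\sigma_\kappa(g)=h\}$ for $h\in\Phi_\kappa$.

\begin{lemma}\label{homog}
All elements of $Y_\kappa$ satisfy the same formulas in $N$ with parameters from $N_\kappa$.
\end{lemma}

\begin{proof}
For $\nu\in K$, an element $f\in F_\nu$ acts on $\bbQ_\nu$ by moving the coordinate $(g,i)$ to $(fg,i)$, replacing $a_q$ by $fa_q$, and fixing $D_q$. Since $x_{fq}\cdot fg=x_q\cdot g$, this is an automorphism. Let $s$ be the set of elements of $F_\nu$ mentioned in $\dom(c_q)$. If $fs\cap s=\emptyset$, then $q$ and $fq$ are compatible. This holds for all but fewer than $\nu$ elements $f$.

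Let $\pi=\langle\pi_\nu:\nu\in K\rangle$ be definable in $L$, with $\pi\rest\nu\in\Pi_\nu$ for all $\nu$. It acts on $\bbP$ coordinatewise, and trivially outside $K$. By induction on $\nu$,
$$Z_\nu[\pi\bG]=(\pi\rest\nu)Z_\nu[\bG].$$
The only point to check is clause (b) of Definition \ref{Z}. Since $\rho_\nu(\pi_\nu)=\pi\rest\nu$, the induction hypothesis gives $\rho_\nu(\pi_\nu g)i\in Z_\nu[\pi\bG]$ iff $\rho_\nu(g)i\in Z_\nu[\bG]$, as needed. It follows that $\bG$ and $\pi\bG$ give the same model $N$.

Suppose now that $p\in\bbP$ forces $N\models\phi(u_1,\dot a)\wedge\neg\phi(u_h,\dot a)$, where $\dot a$ is a $\bbP_{<\kappa}$-name. Put $\pi_\nu=1$ for $\nu<\kappa$. For $\nu\ge\kappa$, let $\pi_\nu$ be the $<_L$-least element of $F_\nu$ such that $\rho_\nu(\pi_\nu)=\pi\rest\nu$, the conditions $p(\nu)$ and $\pi_\nu p(\nu)$ are compatible, and, if $\nu=\kappa$, also $\sigma_\kappa(\pi_\kappa)=h$. Such an element exists because the fibres of $(\rho_\nu,\sigma_\nu)$ have size $\nu$.

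Then $p$ and $\pi^{-1}p$ are compatible. Let $\bG'$ be a generic containing both. The generics $\bG'$ and $\pi\bG'$ contain $p$, give the same $N$, and give the same value to $\dot a$. But $u_h[\pi\bG']=u_1[\bG']$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Work in $N$. Clause (a) follows from Lemma \ref{TCN}, and it gives the ``if'' part of (b).

Suppose $\gB$ is solvable from $p$. Let $\gA=\sort_1(\gB)$ and $G=\Aut(\gA)$. Take $\kappa\in K$ with $|G|\le\kappa$ and $p,\gB,G\in N_\kappa$. As $N_\kappa$ and $N$ have the same cardinals, there is a surjective homomorphism $\theta:\Phi_\kappa\to G$ in $N_\kappa$. Put $\gA'=Y_\kappa\times_{\Phi_\kappa}\gA$. The isomorphisms $\gA\to\gA'$ are exactly the maps $e_u$ for $u\in Y_\kappa$.

Let $\gB'\in\OD(\gA',p)$ be a copy of $\gB$ with first sort $\gA'$. The set of $u$ such that $e_u$ extends to an isomorphism $\gB\to\gB'$ is nonempty and is definable with parameters from $N_\kappa$. By Lemma \ref{homog} it is all of $Y_\kappa$. Hence every $\theta(h)=e_u^{-1}e_{uh}$ extends to $\gB$. This proves (b).

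For (c), apply (b) to a model whose first sort is a pure two-element set and whose second sort is a point mapped to one of the two elements.
\end{proof}

\section{Prescribing the Galois group}

In this section we prove Theorem \ref{C}. We construct a model with a definable $\Gamma$-torsor $P$ such that each set either is definable from a point of $P$ or yields tree choice. Sets of the first kind are governed by subgroups of $\Gamma$, and over sets of the second kind every construction is solvable.

\begin{hypothesis}
In $L$, fix $\Gamma$ and $\chi$, and a cardinal $\kappa\in E$ greater than $\chi$ and $|\Gamma|$. \emph{Small} means of size less than $\kappa$.
\end{hypothesis}

A \emph{space} is a set with a symmetric distance $d(v,w)<\kappa^+$ between distinct points, such that $d(u,w)\le\max\{d(u,v),d(v,w)\}$ for distinct $u,v,w$. Let $W$ be the space of finitely supported functions $\kappa^+\to\kappa$, with
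$$d(v,w)=\max\{\xi:v(\xi)\ne w(\xi)\}.$$
The \emph{ball} of radius $\xi$ about $v$ consists of the points agreeing with $v$ above $\xi$. Balls have size $\kappa$, and every nonempty subset of $W$ of size at most $\kappa$ lies in a smallest ball.

\begin{lemma}\label{ultra}
If $Y\subseteq Y'$ are small spaces, every isometric embedding $Y\to W$ extends to $Y'$. Every isometry between small subsets of $W$ extends to an isometry of $W$ onto itself.
\end{lemma}

\begin{proof}
We add one point $z$ at a time. Let $y$ be an already embedded point for which $\xi=d(z,y)$ is least. Send $z$ to the image of $y$ with its value at $\xi$ changed to one not taken at $\xi$ by any earlier image. This preserves distances. For the second assertion, use this step to go back and forth inside a ball containing both subsets, and take the identity outside the ball.
\end{proof}

Fix in $L$ a bijection $\langle\cdot\rangle:\kappa^4\to\kappa$ and an injection $\ulcorner\cdot\urcorner:\kappa^+\times\kappa\times\Gamma\to\kappa^\kappa$.

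\begin{definition}
A condition $q\in\bbQ$ consists of:
\begin{enumerate}
\item[(a)] a \emph{height} $h_q<\kappa$ and a small set $D_q\subseteq\kappa^{\le h_q}$;
\item[(b)] a small set $W_q\subseteq W$ and, for $w\in W_q$, elements $\tau_w\in\Gamma$ and $b_w\in\kappa^{h_q}$;
\item[(c)] a set of directed \emph{edges} $e=(v,w)$ between distinct points of $W_q$, each with a \emph{colour} $n_e<\kappa$ and a \emph{key} $k_e\in\kappa^{h_q}$.
\end{enumerate}
The \emph{length} of $e=(v,w)$ is $d(v,w)$. We require that, for each $\xi$, the edges of length $\xi$ form a disjoint union of directed trees in which edges with a common endpoint have different colours. The \emph{code} of $e$ is the function $z_e\in\kappa^{h_q}$ given by
$$z_e(\beta)=\big\langle b_v(\beta),\ b_w(\beta),\ k_e(\beta),\ \ulcorner d(v,w),n_e,\tau_v^{-1}\tau_w\urcorner(\beta)\big\rangle.$$
We put $r\le q$ if:
\begin{enumerate}
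\item[(1)] $h_r\ge h_q$ and $D_r\cap\kappa^{\le h_q}=D_q$;
\item[(2)] $r$ has all the points and edges of $q$, with the same $\tau_w$ and $n_e$, and with extensions of the $b_w$ and $k_e$;
\item[(3)] for each edge $e$ of $q$, no initial segment of its code in $r$ of length greater than $h_q$ belongs to $D_r$.
\end{enumerate}
\end{definition}

The keys are there to give the following freedom.
\begin{enumerate}
\item[$(*)$] Let $h>h_q$, and let $D'\subseteq\kappa^{\le h}$ be small with $D'\cap\kappa^{\le h_q}=D_q$. However the $b_w$ are extended to length $h$, the keys can be extended so as to give a condition $r\le q$ with $h_r=h$ and $D_r=D'$.
\end{enumerate}
Indeed, for each edge separately, choose $k_e(h_q)$ so that $z_e(h_q)$ is not a value of any member of $D'$.

\begin{lemma}
$\bbQ$ has size $\kappa^+$, is $\kappa$-closed, and is $\kappa^+$-c.c.
\end{lemma}

\begin{proof}
The size is clear, and the union of a short decreasing sequence is a lower bound. Given $\kappa^+$ conditions $q$, let $s_q\subseteq\kappa^+$ be the union of the supports of the points of $W_q$. It is small and contains all distances in $W_q$. By the $\Delta$-system lemma and $\kappa^{<\kappa}=\kappa$, there are two of the conditions, $q$ and $r$, such that $s=s_q\cap s_r$ is an initial segment of both $s_q$ and $s_r$, and the order isomorphism $s_q\to s_r$ carries the data (a)--(c) of $q$ to those of $r$.

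The common points are those supported in $s$, and there the conditions agree. A length outside $s$ occurs in at most one of the conditions. An edge with length in $s$ has both endpoints supported in $s$ or neither. So the union of $q$ and $r$ is a condition below both.
\end{proof}

For the coding, choose in $L$ pairwise disjoint sets $E_n\subseteq E\setminus(\kappa+1)$ and bijections $\mu_n:I_n\to E_n$, where
$$I_0=\kappa^{<\kappa},\qquad I_{n+1}=\{(\mu,\xi):\mu\in E_n,\ \xi<\mu\}.$$
Let $M$ be the extension of $L$ by the Easton product adding a Cohen subset $c_\mu$ to each $\mu\in\bigcup_nE_n$. This adds no $\kappa^+$-sequences of ordinals, so $\bbQ$ has the same definition and properties in $M$. Let $\bG$ be $\bbQ$-generic over $M$. By Fact \ref{easton}, $M[\bG]$ has the cofinalities of $L$. It has no new small sequences of ordinals.

We write $D,\tau_w,b_w,k_e,z_e$ for the generic objects, and put
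$$A=\{z_e:e\text{ is an edge}\},\qquad W^*=\{b_w:w\in W\}.$$

\begin{lemma}\label{generic}
In $M[\bG]$:
\begin{enumerate}
\item[(a)] the $b_w$ are distinct, and in each ball of radius $\xi$ the edges of length $\xi$ form a spanning tree;
\item[(b)] $z\in\kappa^\kappa$ belongs to $A$ if and only if fewer than $\kappa$ initial segments of $z$ are in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): These are density arguments. If two points of the ball are not yet connected by edges of length $\xi$, join both to a new point at distance $\xi$ from each, using new colours.

(b): The direct implication is clause (3) of the ordering. Suppose $q_0\Vdash\dot z\notin A$. By closure, choose $q_{n+1}\le q_n$ forcing that some $t_n$ is an initial segment of $\dot z$, where the length of $t_n$ is strictly between $h_{q_n}$ and $h_{q_{n+1}}$, and $t_n$ contradicts the code in $q_{n+1}$ of every edge of $q_n$. Take the union of the $q_n$ and add $t=\bigcup_nt_n$ to its set $D$. This is a lower bound, and it puts into $D$ an initial segment of $\dot z$ longer than $h_{q_0}$.
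\end{proof}

From $A$ we can read off $W^*$ and the edges, with their lengths, colours and keys. By Lemma \ref{generic}(a), we can then recover the balls, the distances, and all the elements $\tau_v^{-1}\tau_w$.

Fix $b\in W^*$. Every point is reached from $b$ by a finite path, ignoring directions, and a path from $b$ is determined by its sequence of lengths and colours. Taking the least such sequence for each point well-orders $W^*$, and hence $A$. Let $x_b$ be the resulting enumeration of $A$. It is computed absolutely from $A$ and $b$, and we may regard it as a set of ordinals.

\begin{definition}
Let $Z=\langle Z_n:n<\omega\rangle$, where $Z_0=D$ and
$$Z_{n+1}=\{(\mu_n(i),\xi):i\in Z_n,\ \xi\in c_{\mu_n(i)}\}.$$
Let $N$ be the least inner model containing $Z$ and $x_b$.
\end{definition}

The model $N$ does not depend on $b$. It is a model of ZFC between $L$ and $M[\bG]$, so it is a cofinality preserving set generic extension of $L$ with the same $\cH(\kappa)$. From now on $\OD$ is computed in $N$, and in statements about $N$ we identify $W$ with $W^*$.

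Let $\tau:W^*\to\Gamma$ be given by $\tau(b_w)=\tau_w$. Let $P$ be the set of functions $\sigma:W^*\to\Gamma$ with $\sigma(b_v)^{-1}\sigma(b_w)=\tau_v^{-1}\tau_w$ for all $v,w$. It is a $\Gamma$-torsor under $(\sigma\gamma)(b)=\gamma^{-1}\sigma(b)$, and $\tau\in P\in N$.

\begin{lemma}\label{defin}
In $N$:
\begin{enumerate}
\item[(a)] $Z$, $A$ and $P$ are in $\OD$, and $N=\OD(b)$ for every $b\in W^*$;
\item[(b)] if some ball is in $\OD(a)$, then $\TC(a)$ holds;
\item[(c)] all elements of $P$ satisfy the same formulas with parameters from $\OD$;
\item[(d)] no ball is in $\OD(\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): If $i\in Z_n$, then $c_{\mu_n(i)}\in N$. If $i\in I_n\setminus Z_n$, then $N$ is contained in the extension that omits this Cohen set. By Lemma \ref{fresh}, $i\in Z_n$ iff $N$ has a fresh subset of $\mu_n(i)$. So $Z\in\OD$, and then $A\in\OD$ by Lemma \ref{generic}(b). The rest follows.

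(b): Given a nonempty $X\in\OD(a)$, take the spanning tree of the ball and label each vertex $b$ by the least element of $X$ in the well-ordering of $\OD(b)$.

(c) and (d): Let $\pi\in M$ be an isometry of $W$ and let $\gamma\in\Gamma$. Moving the points and edges of a condition by $\pi$, and multiplying all $\tau_w$ on the left by $\gamma$, is an automorphism of $\bbQ$. The image of a generic under it gives the same $D$ and $A$, and hence the same $N$. Its function $b_{\pi w}$ is the old $b_w$, and its $\tau$ is the old $\tau\gamma^{-1}$.

Given $q$ and a ball $B$, let $\pi$ exchange the values $0$ and $1$ at a sufficiently large coordinate. Then $\pi$ moves $W_q\cup B$ off itself, so $q$ is compatible with its image under $(\pi,\gamma)$. Take a generic which contains $q$ and whose image also contains $q$. Comparing the two, we see that $q$ cannot force $N\models\phi(\tau,\alpha)\wedge\neg\phi(\tau\gamma,\alpha)$ for an ordinal $\alpha$. Taking $\gamma=1$, we see that $q$ cannot force a given formula to define $\{b_w:w\in B\}$ from $\tau$ and $\alpha$.
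\end{proof}

The next lemma is the main step.

\begin{lemma}\label{key}
Let $\sim$ be an equivalence relation on $W^*$ that is in $\OD$. Every equivalence class is contained in a ball or belongs to $\OD(\tau)$.
\end{lemma}

\begin{proof}
Fix a definition of $\sim$ in $N$ from ordinals, modified so that it always defines an equivalence relation on $W^*$. We write $v\sim w$ for $b_v\sim b_w$. If $i:W_q\to W$ is an isometric embedding, let $i(q)$ be the corresponding \emph{copy} of $q$; it has the same height, the same $D_q$ and the same labels. By Lemma \ref{ultra} and the automorphisms just described,
\begin{equation}\tag{1}
q\Vdash v\sim w\quad\Longrightarrow\quad i(q)\Vdash i(v)\sim i(w)\qquad(v,w\in W_q).
\end{equation}

A \emph{pattern} is a condition $r$ with a distinguished point. An \emph{occurrence} of $r$ at $u$ in a condition $t$ is an isometric embedding $i$ which sends the distinguished point to $u$ and satisfies $t\le i(r)$. It is an occurrence \emph{in $\bG$} if $i(r)\in\bG$. Two occurrences are \emph{disjoint} if their ranges are.

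Suppose that the class $C$ of a point $w$ is not contained in a ball. In $M[\bG]$, for each $\alpha<\kappa^+$ of cofinality $\kappa$, choose $w_\alpha\in C$ with $d(w,w_\alpha)\ge\alpha$, and $q_\alpha\in\bG$ which contains both points and forces $w\sim w_\alpha$. The distances below $\alpha$ that occur in $W_{q_\alpha}$ are bounded below $\alpha$. By Fodor's lemma there are $\delta$ and an unbounded set $S$ of these $\alpha$, all greater than $\delta$, such that no distance in $W_{q_\alpha}$ lies in $[\delta,\alpha)$.

Call the classes of the relation ``$u=v$ or $d(u,v)<\delta$'' \emph{clusters}. Up to copying, there are only $\kappa$ patterns with all distances below $\delta$. After shrinking $S$, we therefore have patterns $r_0,r_1$ such that, for $\alpha\in S$, the restrictions of $q_\alpha$ to the clusters of $w$ and $w_\alpha$, with these points distinguished, are copies of $r_0$ and $r_1$. We draw two conclusions.
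\begin{enumerate}
\item[(2)] In $M$, for arbitrarily large $\alpha<\kappa^+$ there is a condition $q$ with no distance in $[\delta,\alpha)$, and there are $v_0,v_1\in W_q$ in different clusters, such that $q\Vdash v_0\sim v_1$ and the restriction of $q$ to the cluster of $v_j$, with $v_j$ distinguished, is a copy of $r_j$.
\item[(3)] Some $t_*\in\bG$ contains disjoint occurrences of $r_1$ at points $u_1,u_1'$ and forces $u_1\sim u_1'$.
\end{enumerate}
For (3), take a common extension of $q_\alpha$ and $q_{\alpha'}$ in $\bG$, where $\alpha,\alpha'\in S$ and $\alpha'>d(w,w_\alpha)$.

\begin{claim}\label{double}
If $t\le t_*$ contains disjoint occurrences of $r_0$ at $u_0$ and $u_0'$, then some extension of $t$ forces $u_0\sim u_0'$.
\end{claim}

\begin{proof}
We may assume that $h_t$ exceeds the height of $r_0$. Take $\alpha$ and $q$ as in (2), with $\alpha$ above $\delta$ and above all distances in $W_t$. Note that $h_q=h_{r_0}$ and $D_q=D_{r_0}=D_t\cap\kappa^{\le h_q}$. List the clusters of $W_q$ as $Y_j$, with $v_0\in Y_0$ and $v_1\in Y_1$.

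For each $j$ we choose a condition $t_j$ with the same height and set $D$ as $t$, with all distances below $\alpha$, and with two disjoint occurrences $i_j,i_j'$ of $q\rest Y_j$. For $j=0,1$ we take $t_j=t$, with the given occurrences of $r_j$ at $u_j$ and $u_j'$. For any other $j$ we take two copies of $q\rest Y_j$ at distance $\delta$ from each other, and raise the height by $(*)$.

Form the disjoint union of the $t_j$. For $j\ne j'$, let the distance between points of $t_j$ and $t_{j'}$ be the distance between $Y_j$ and $Y_{j'}$. These distances are at least $\alpha$, so we obtain a small space. By Lemma \ref{ultra} we may place it in $W$ so that $t_0$ is $t$ itself. Then $t_1$ is a copy of $t$. The maps $i=\bigcup_ji_j$ and $i'=\bigcup_ji'_j$ are isometric embeddings of $W_q$ with disjoint ranges.

For every edge of $q$ that joins different clusters, add its images under $i$ and $i'$, with the same colour, and extend their keys as in $(*)$. The edges of length below $\alpha$ lie within the separate $t_j$. The edges of length at least $\alpha$ form two vertex-disjoint copies of the corresponding edges of $q$. So the result is a condition $t'$. It extends $t$, $t_1$, $i(q)$ and $i'(q)$. By (1), it forces the three solid links in
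$$\xymatrix{
u_0\ar@{-}[rr]^{i(q)}\ar@{.}[d]&&i(v_1)\ar@{-}[d]^{t_1}\\
u_0'\ar@{-}[rr]_{i'(q)}&&i'(v_1)}$$
to be equivalences. Hence $t'\Vdash u_0\sim u'_0$.
\end{proof}

Let $Y$ be the set of points at which $r_0$ occurs in $\bG$. Then $w\in Y$. By Claim \ref{double} and density, points with disjoint occurrences of $r_0$ in $\bG$ are equivalent. By $(*)$ and density, for any two occurrences in $\bG$ there is a third one disjoint from both. Thus $Y\subseteq C$.

Finally, any fewer than $\kappa$ members of $\bG$ have a common extension in $\bG$. Hence $i(r_0)\in\bG$ exactly when the generic objects extend $i(r_0)$ in the sense of the three clauses defining the ordering. This can be expressed in terms of $D$, $A$, $\tau$ and $r_0\in L$. All maps $W_{r_0}\to W^*$ of $M[\bG]$ lie in $N$, since no small sequences of ordinals were added. So $Y\in\OD(\tau)$, and $C$ is the class containing $Y$.
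\end{proof}

\begin{corollary}\label{dich}
In $N$, suppose that no ball is in $\OD(a)$. Then $a\in\OD(\tau)$, and every set $Q\in\OD(a)$ of size at most $\kappa$ is contained in $\OD(\tau)$.
\end{corollary}

\begin{proof}
By Lemma \ref{defin}(a), $a$ is a value of a function $f\in\OD$ with domain $W^*$. The set $C=f^{-1}\{a\}$ is not contained in a ball, since the smallest such ball would be in $\OD(a)$. By Lemma \ref{key}, $C\in\OD(\tau)$, and so $a\in\OD(\tau)$.

Suppose $u\in Q\setminus\OD(\tau)$. By the first part, some ball is in $\OD(u)$. Apply its definition to all $u'\in Q$ for which it yields a ball. We obtain a nonempty set of at most $\kappa$ balls which is in $\OD(a)$. The smallest ball containing their union is then in $\OD(a)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Work in $N$. Since $\cH(\chi)\subseteq L\subseteq\OD$, clauses (a) and (b) are equivalent. Write $\varphi_\gB$ as $\varphi:H\twoheadrightarrow G$. The groups $\Gamma,G,H$ are small and constructible, and so are their subgroups and the homomorphisms between these. In particular they are all in $\OD$. We use the criterion of Lemma \ref{torsor}.

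(c)$\Rightarrow$(b): Let $Q$ be a $G$-torsor. If some ball is in $\OD(Q)$, then $\TC(Q)$ holds. By Theorem \ref{A} and Lemma \ref{torsor}, $Q$ has a lift in $\OD(Q)$.

Otherwise, by Corollary \ref{dich}, there are functions $f_0,f_1\in\OD$ with domain $P$ such that $f_0(\tau)=Q$ and $f_1(\tau)\in Q$. By Lemma \ref{defin}(c), each $f_0(\sigma)$ is a $G$-torsor containing $f_1(\sigma)$, and
$$U=\{\gamma\in\Gamma:f_0(\sigma\gamma)=f_0(\sigma)\}$$
does not depend on $\sigma$. So $U$ is a subgroup. For the same reason, the equation
$$f_1(\sigma\gamma)=f_1(\sigma)\theta(\gamma)\qquad(\gamma\in U)$$
defines $\theta(\gamma)\in G$ independently of $\sigma$, and so $\theta$ is a homomorphism. Lift it to $\tilde\theta:U\to H$. The set $P'=f_0^{-1}\{Q\}=\tau U$ is a $U$-torsor in $\OD(Q)$. Let $U$ act on $H$ through $\tilde\theta$. Then $P'\times_UH$, with the map $[\sigma,h]\mapsto f_1(\sigma)\varphi(h)$, is a lift of $Q$ in $\OD(Q)$.

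(b)$\Rightarrow$(c): Let $U\le\Gamma$ and let $\theta:U\to G$ be a homomorphism. For $\sigma\in P$, let $Q_\sigma$ be the $G$-torsor $\sigma U\times_UG$, and let $\tilde Q_\sigma$ be its least lift in $\OD(Q_\sigma)$. Both depend only on $\sigma U$. By Lemma \ref{defin}(d) and Corollary \ref{dich}, every element of $\tilde Q_\tau$ is in $\OD(\tau)$. So there is a function $f\in\OD$ on $P$ such that $f(\tau)\in\tilde Q_\tau$ lies over $[\tau,1]$.

By Lemma \ref{defin}(c), for every $\sigma$ the element $f(\sigma)\in\tilde Q_\sigma$ lies over $[\sigma,1]$, and the equation
$$f(\sigma\gamma)=f(\sigma)\tilde\theta(\gamma)\qquad(\gamma\in U)$$
defines $\tilde\theta(\gamma)\in H$ independently of $\sigma$. Hence $\tilde\theta$ is a homomorphism. Since $[\sigma\gamma,1]=[\sigma,1]\theta(\gamma)$, we have $\varphi\circ\tilde\theta=\theta$.
\end{proof}

\section{The classification of finite problems}

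In this section we work in ZFC and prove Theorem \ref{D}. Fix a regular $\chi>\beth_{\omega_1+1}$. For the last sentence of the theorem, read $V$ for $\cH(\chi)$ throughout.

Let $\cE$ be the set of surjective homomorphisms $\varphi:H\twoheadrightarrow G$ of hereditarily finite groups such that, for some $p\in\cH(\chi)$, every $G$-torsor $P$ has a lift in $\OD(P,p)$. As $\cE$ is countable, one $p\in\cH(\chi)$ serves for all its members. We call the least lift in $\OD(P,p)$ the \emph{canonical} lift.

\begin{definition}
Let $\Delta$ be a group. A \emph{task} is a triple $j=(U,\varphi,\theta)$, where $U\le\Delta$, the map $\varphi:H_j\twoheadrightarrow G_j$ is in $\cE$, and $\theta:U\to G_j$ is a homomorphism. The set $X_j=\Delta\times_UG_j$ has a left action of $\Delta$ and a commuting free right action of $G_j$. Let $Y_j\to X_j$ be the disjoint union of one lift, of least rank, of each $G_j$-orbit.

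Let $\Delta^+$ be the group of tuples $(\gamma,\langle s_j\rangle_j)$, where $\gamma\in\Delta$ and, for each task $j$, $s_j$ is an $H_j$-equivariant permutation of $Y_j$ lying over the action of $\gamma$ on $X_j$.
\end{definition}

\begin{lemma}\label{plus}
The projection $\Delta^+\to\Delta$ is onto. Moreover:
\begin{enumerate}
\item[(a)] every $\Delta$-torsor $P$ has a lift $P^+$, uniformly definable from $P$, $p$ and the maps $Y_j\to X_j$;
\item[(b)] if the projection splits over a subgroup $\Delta'\le\Delta$, then $\cE\subseteq\Lift(\Delta')$.
\end{enumerate}
\end{lemma}

\begin{proof}
An isomorphism between two $G_j$-torsors is covered by an isomorphism between any two lifts of them. Applying this to each orbit shows that the projection is onto.

(a): Let $Y_j^P$ be the disjoint union of the canonical lifts of the $G_j$-orbits of $P\times_\Delta X_j$. Let $P^+$ consist of the tuples $(u,\langle s_j\rangle_j)$, where $u\in P$ and $s_j:Y_j\to Y^P_j$ is an $H_j$-equivariant bijection lying over $x\mapsto[u,x]$. This set is nonempty by the first sentence of the proof, and $\Delta^+$ acts on it freely and transitively by composition.

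(b): Let $j=(U,\varphi,\theta)$ be a task with $U\le\Delta'$. Through the splitting, $U$ acts on $Y_j$. Choose $y\in Y_j$ over $[1,1]$. For $\gamma\in U$ we have $\gamma[1,1]=[1,1]\theta(\gamma)$. Hence $\gamma y=y\tilde\theta(\gamma)$ for a unique $\tilde\theta(\gamma)\in H_j$, and $\tilde\theta$ is a homomorphism lifting $\theta$.
\end{proof}

\begin{lemma}\label{witness}
Let $\psi:H\twoheadrightarrow G$ be a surjective homomorphism of hereditarily finite groups with $\psi\notin\cE$. There is a finitely generated group $\Gamma_\psi$ such that $\cE\subseteq\Lift(\Gamma_\psi)$ and $\psi\notin\Lift(\Gamma_\psi)$.
\end{lemma}

\begin{proof}
Define $\Delta_\alpha$ for $\alpha\le\omega_1$ by $\Delta_0=G$ and $\Delta_{\alpha+1}=\Delta_\alpha^+$, taking inverse limits at limit ordinals. The whole system, with the maps $Y_j\to X_j$ used in it, has hereditary size at most $\beth_{\omega_1+1}$, and so lies in $\cH(\chi)$.

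Given a $G$-torsor $P$, iterate Lemma \ref{plus}(a), again with inverse limits. The limits are nonempty because the system is continuous and its successor maps are onto. We obtain a $\Delta_{\omega_1}$-torsor $P^*$ over $P$, definable from $P$, $p$ and the system. If the projection $\theta:\Delta_{\omega_1}\to G$ lifted to a homomorphism $\eta:\Delta_{\omega_1}\to H$, then $P^*\times_{\Delta_{\omega_1}}H$ would be a lift of $P$ along $\psi$. As $\eta\in\cH(\chi)$, this would give $\psi\in\cE$. So $\theta$ does not lift.

The space $\prod_{\gamma\in\Delta_{\omega_1}}\psi^{-1}(\theta(\gamma))$ is compact, and each equation $\eta(\gamma\gamma')=\eta(\gamma)\eta(\gamma')$ defines a closed subset. Hence there is a finitely generated $\Lambda\le\Delta_{\omega_1}$ such that $\theta\rest\Lambda$ does not lift. The kernels of the maps $\Lambda\to\Delta_\alpha$ decrease with $\alpha$. Since $\Lambda$ is countable, the kernels for $\alpha$ and $\alpha+1$ coincide for some $\alpha<\omega_1$.

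Let $\Gamma_\psi$ be the image of $\Lambda$ in $\Delta_\alpha$. The projection $\Delta_\alpha^+\to\Delta_\alpha$ splits over $\Gamma_\psi$, so $\cE\subseteq\Lift(\Gamma_\psi)$ by Lemma \ref{plus}(b). The projection $\Gamma_\psi\to G$ does not lift along $\psi$, because $\theta\rest\Lambda$ factors through it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $\Gamma$ be the free product of the groups $\Gamma_\psi$ for $\psi\notin\cE$. It is countable, and no such $\psi$ is in $\Lift(\Gamma)$. By the Kurosh subgroup theorem \cite[I.5.5]{Se}, each subgroup of $\Gamma$ is a free product of a free group and conjugates of subgroups of the $\Gamma_\psi$. A homomorphism on a free product can be lifted factor by factor, so $\cE\subseteq\Lift(\Gamma)$. Now apply Lemma \ref{torsor}.
\end{proof}

Combining Theorems \ref{C} and \ref{D}, we obtain the classification.

\begin{corollary}
In $L$, let $\chi>\beth_{\omega_1+1}$ be regular and let $\mathcal S$ be a set of finite uni-construction problems. The following are equivalent:
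\begin{enumerate}
\item[(a)] in some cofinality preserving generic extension with the same $\cH(\chi)$, the $\chi$-solvable finite problems are exactly the members of $\mathcal S$;
\item[(b)] for some countable group $\Gamma$, the set $\mathcal S$ consists of the finite problems $\gB$ with $\varphi_\gB\in\Lift(\Gamma)$.
\end{enumerate}
In (a) we may further require that each member of $\mathcal S$ has a solution definable without parameters.
\end{corollary}

\begin{example}
Every surjection $H\twoheadrightarrow G$ is, up to isomorphism, of the form $\varphi_\gB$: take a $G$-torsor and a lift of it as the two sorts. So Theorem \ref{C} gives the following models.
\begin{enumerate}
\item[(1)] Let $S$ be a set of primes and $\Gamma=\bigoplus_{\ell\in S}\bbZ/\ell$. The problem $\bbZ/\ell^2\to\bbZ/\ell$ is $\chi$-solvable exactly for the primes $\ell\notin S$. Thus continuum many classes of finite problems occur.
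\item[(2)] Let $\Gamma=\bbZ^2$. Every finite problem with abelian automorphism group has a definable solution. The problem given by the quaternion group over $(\bbZ/2)^2$ is not $\chi$-solvable.
\item[(3)] Let $\Gamma$ contain a copy of every group of size at most $\chi$. For $\gB\in\cH(\chi)$, the map $\varphi_\gB$ is in $\Lift(\Gamma)$ exactly when it splits. This is the situation of \cite[Theorem 1.2]{AGS}.
\end{enumerate}
\end{example}

The models of Theorem \ref{C} have a well-ordering definable from a parameter outside $\cH(\chi)$. We do not know whether the bound on the parameters can be removed.

\begin{question}
Is there, for every group $\Gamma$, a model of ZFC in which a finite problem $\gB$ is solvable from some parameter exactly when $\varphi_\gB\in\Lift(\Gamma)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AGS} M. Asgharzadeh, M. Golshani and S. Shelah, \emph{Naturality and definability III}, arXiv:2309.02090.

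\bibitem{Bl} A. Blass, \emph{Cohomology detects failures of the axiom of choice}, Trans. Amer. Math. Soc. 279 (1983), 257--269.

\bibitem{Fr} H. Friedman, \emph{On the naturalness of definable operations}, Houston J. Math. 5 (1979), 325--330.

\bibitem{GL} M. Groszek and R. Laver, \emph{Finite groups of OD-conjugates}, Period. Math. Hungar. 18 (1987), 87--97.

\bibitem{Ha} L. Harrington, \emph{Long projective wellorderings}, Ann. Math. Logic 12 (1977), 1--24.

\bibitem{Ho} W. Hodges, \emph{Model Theory}, Cambridge University Press, 1993.

\bibitem{HS1} W. Hodges and S. Shelah, \emph{Naturality and definability I}, J. London Math. Soc. (2) 33 (1986), 1--12.

\bibitem{HS2} W. Hodges and S. Shelah, \emph{Naturality and definability II}, Cubo 21 (2019), no. 3, 9--27.

\bibitem{JechAC} T. Jech, \emph{The Axiom of Choice}, North-Holland, 1973.

\bibitem{Jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

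\bibitem{JS} R. B. Jensen and R. M. Solovay, \emph{Some applications of almost disjoint sets}, in: Mathematical Logic and Foundations of Set Theory, North-Holland, 1970, 84--104.

\bibitem{KL} V. Kanovei and V. Lyubetsky, \emph{A definable $\mathsf E_0$ class containing no definable elements}, Arch. Math. Logic 54 (2015), 711--723.

\bibitem{Mc} K. McAloon, \emph{Consistency results about ordinal definability}, Ann. Math. Logic 2 (1971), 449--467.

\bibitem{Se} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Sh} S. Shelah, \emph{On a problem of Kurosh, J\'onsson groups, and applications}, in: Word Problems II, North-Holland, 1980, 373--394.

\end{thebibliography}

\end{document}
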